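\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Bounds for Rankin--Selberg convolutions of Siegel cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_1$ and $F_2$ be Siegel cusp forms of the same weight for $\mathrm{Sp}(2n,\ZZ)$, and let $R(s)$ be the Rankin--Selberg convolution of their Fourier coefficients, normalized to have central line $\Re s=(n+1)/4$. For every degree $n$ we prove the subconvex bound $R(\frac{n+1}{4}+it)\ll |t|^{5n(n+1)/12+\eps}$. The exponent is at most five sixths of the convexity exponent. For all $n\geq 2$ this also improves the error term that Landau's method gives for the mean square of the Fourier coefficients.
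\end{abstract}

\maketitle

\section{Introduction and statement of results}

A Dirichlet series with a functional equation satisfies a convexity bound on its central line, and the subconvexity problem is to lower the exponent in that bound. We study this problem for the Rankin--Selberg convolutions of Siegel modular forms. In degree two and higher these series are not expected to have Euler products in general, so results on automorphic $L$-functions do not apply to them.

Let $F_\nu(Z)=\sum_{T>0}a_\nu(T)e(\tr TZ)$, $\nu=1,2$, be cusp forms of weight $k$ for $\Gamma=\mathrm{Sp}(2n,\ZZ)$. Put
\[
\kappa=\frac{n+1}{2},\qquad d=\frac{n(n+1)}{2},
\]
and for $\Re s>\kappa$ define
\[
R(s)=\sum_{\{T\}}\frac{a_1(T)\overline{a_2(T)}}{\epsilon(T)\,(\det T)^{s+k-\kappa}}.
\]
The sum runs over the $\mathrm{GL}(n,\ZZ)$-classes of positive definite half-integral matrices, and $\epsilon(T)$ is the order of the stabilizer of $T$. The continuation of $R(s)$ and its functional equation under $s\mapsto\kappa-s$ are due to Rankin and Selberg for $n=1$, to Maass \cite{Maass} for $n=2$, and to Kalinin \cite{Kalinin} in general; see also \cite{Yamazaki}. The resulting convexity bound is
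\begin{equation}\label{convexity}
R\Big(\frac{\kappa}{2}+it\Big)\ll
\begin{cases}|t|^{d+\eps}, & n \text{ odd},\\ |t|^{d+\kappa/2+\eps}, & n\text{ even}.\end{cases}
\end{equation}

For $n=1$ and Hecke eigenforms, $\zeta(2s)R(s)$ is a $\rm GL(2)\times GL(2)$ $L$-function, and a subconvex bound is contained in the work of Michel and Venkatesh \cite{MV}. Bernstein and Reznikov \cite{BR} treated the parallel problem for triple periods on compact hyperbolic surfaces, with a result corresponding to the exponent $5/6$. Blomer, Jana and Nelson \cite{BJN} reached the Weyl exponent $2/3$. A bound of Weyl strength for periods of holomorphic forms was also obtained by the conformal bootstrap in \cite{Adve}.

For $n\geq 2$, B\"ocherer and Raghavan \cite{BoRa} and Fomenko \cite{Fomenko} used $R(s)$ to estimate Fourier coefficients. When $F_1=F_2=F$ has coefficients $a(T)$, their method, which rests on Landau's theorem, gives
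\begin{equation}\label{mean square}
\sum_{\{T\},\ \det T\leq X}\frac{|a(T)|^2}{\epsilon(T)}=c_FX^k+O\big(X^{k-\delta+\eps}\big)
\end{equation}
with
\begin{equation}\label{Landau}
\delta=\frac{n+1}{(n+1)(n+1+2\lfloor n/2\rfloor)+1}.
\end{equation}
Individual coefficients have since been bounded more sharply by means of Fourier--Jacobi expansions \cite{BK}, and Katsurada and Kim \cite{KK} have computed $R(s)$ for Ikeda lifts. For general cusp forms of degree $n\geq 2$, however, we know of no improvement of \eqref{convexity} or \eqref{Landau}. We improve both in every such degree.

\begin{thm}\label{Main theorem}
Let $n\geq 1$, and let $F_1,F_2$ be cusp forms of weight $k$ for $\mathrm{Sp}(2n,\ZZ)$. For $|t|\geq 2$ and $\eps>0$,
\begin{equation}\label{pointwise}
R\Big(\frac{\kappa}{2}+it\Big)\ll_{F_1,F_2,\eps}|t|^{5d/6+\eps}.
\end{equation}
Moreover,
\begin{equation}\label{short moment}
\int_{|\tau-t|\leq |t|^{1/3}}\Big|R\Big(\frac{\kappa}{2}+i\tau\Big)\Big|^2\dd\tau\ll_{F_1,F_2,\eps}|t|^{5d/3+\eps}.
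\end{equation}
\end{thm}

\begin{cor}\label{corollary}
For $n\geq2$, the asymptotic formula \eqref{mean square} holds with
\[
\delta=\frac{3(n+1)}{5(n^2+n+2)}.
\]
\end{cor}

\begin{rem}
The saving over \eqref{convexity} is at least $n(n+1)/12$. For $n=2$ the exponent drops from $15/4$ to $5/2$, and for $n=3$ from $6$ to $5$. The value of $\delta$ in Corollary \ref{corollary} exceeds \eqref{Landau} for all $n\geq2$; for $n=2$ it replaces $3/16$ by $9/40$. The forms need not be Hecke eigenforms. For $n=1$ the theorem is weaker than the result of \cite{BJN}.
\end{rem}

The reduction of a subconvexity problem to an $L^4$-norm goes back to Bernstein and Reznikov \cite{BR}, and our test functions are matrix analogues of the localized vectors of \cite{BJN}. The new ingredient is an $L^4$-bound in arbitrary degree, Proposition \ref{final bound for N}. Section \ref{outline} describes the argument.

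\subsection*{Notation.} We write $e(x)=\exp(2\pi ix)$. Let $V$ be the space of real symmetric $n\times n$ matrices, which has dimension $d$. It carries the operator norm $|X|$ and the measure $\mathrm{d}X=\prod_{i\leq j}\mathrm{d}X_{ij}$, and gradients refer to the trace form. The positive definite cone is $\Omega$. A scalar may stand for a scalar matrix, and $T[A]={}^t\!ATA$. The Fourier transform is $\widehat f(T)=\int_Vf(X)e(\tr TX)\dd X$.

Let $G=\mathrm{Sp}(2n,\RR)$ and let $K$ be the stabilizer of the point $i$. For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ put $j(g,Z)=\det(CZ+D)$ and $(F|g)(Z)=j(g,Z)^{-k}F(gZ)$. We also put
\[
\bn(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad \bar\bn(Y)=\begin{pmatrix}1&0\\Y&1\end{pmatrix},\qquad \bm(A)=\begin{pmatrix}A&0\\0&{}^t\!A^{-1}\end{pmatrix}.
\]
The elements $\bn(X)\bm(A)$ form the Siegel parabolic subgroup $\mathbf P$. Implied constants may depend on $F_1$, $F_2$, $\eps$ and the orders of derivatives, and $\eps$ may vary between occurrences. A quantity is \emph{negligible} if it is $O(t^{-B})$ for every fixed $B$.

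\section{An outline of the proof}\label{outline}

This section is a guide only; the proofs begin in Section \ref{lemmas}.

For a cusp form $F$ and $g\in G$, the function $F|g$ has a distributional boundary value on $V$. Pairing it with a test function $f$ gives a function $\varphi_{F,f}(g)$ on $\Gamma\backslash G$. We take for $f$ a plane wave of frequency $t$, cut off to a ball of radius $\rho$, and form a product
\[
\Phi(g)=\varphi_{F_1,f}(gg_1)\overline{\varphi_{F_2,f}(gg_2)}.
\]
The zero frequency of $\Phi$ along the group of the $\bn(X)$ has Mellin transform $R(s)$ times an explicit integral. Bessel's inequality and the Cauchy--Schwarz inequality then bound a weighted second moment of $R$ by a normalized fourth moment $\mathcal N$ of $\varphi_{F,f}$. The weight, called $\mathcal L(\tau)$, can be bounded below by stationary phase as long as $t\rho^3$ is small. The outcome is
\begin{equation}\label{sketch}
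\int_{|\tau-t|\leq t^{1/3}}\Big|R\Big(\frac{\kappa}{2}+i\tau\Big)\Big|^2\dd\tau\ll (t/\rho)^{d}\,\mathcal N.
\end{equation}
The moment $\mathcal N$ depends only on $\Delta=t\rho/2\pi$. The trivial bound $\mathcal N\ll\Delta^d$ would give $t^{2d}$ in \eqref{sketch}, so we must save a power of $\Delta^d$.

We view $\mathcal N$ as the value at $\widehat f(T_1)\widehat f(T_2)$ of a $G$-invariant Hermitian form. Invariance under $\mathbf P$ reduces this to a form $q$ in the position of $T_1$ relative to $T_1+T_2$. The only information we need about $q$ is that its trace on frequencies up to $\Delta$ is $O(\Delta^d)$. This follows from the boundedness of $(\det \Im Z)^{k/2}F(Z)$.

Invariance under the elements $\bar\bn(Y)$ lets us average over a $d$-parameter family of transforms of $f$ at no cost. The Cauchy--Schwarz inequality then removes $q$ and leaves the correlations within this family. (An auxiliary average is used in a similar way to remove $\rm GL(3)$ coefficients in \cite{HN,Lin}.) The correlations are $d$-dimensional oscillatory integrals of typical size $\Delta^{-d/2}$, which suggests $\mathcal N\ll\Delta^{d/2+\eps}$.

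The difficulty is that the Hessians of these integrals have eigenvalues proportional to $\sigma_i+\sigma_j$, where the $\sigma_i$ are the eigenvalues of a symmetric matrix of arbitrary signature. Many of them can vanish at once. We deal with this by an exact change of variables that makes the phase quadratic, and we integrate over the degenerate cases with Schur's Pfaffian identity. Taking $\rho$ of size $t^{-1/3}$ in \eqref{sketch} then gives $t^{4d/3+d/3+\eps}$.

\section{Some lemmas}\label{lemmas}

We quote two results on Eisenstein series. Put $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\Gamma_n(z)=\pi^{n(n-1)/4}\prod_{j=0}^{n-1}\Gamma(z-j/2)$.

\begin{lem}[\cite{Kalinin,BoRa}]\label{FE}
The series $R(s)$ converges absolutely for $\Re s>\kappa$. The function
\[
\Lambda(s)=(4\pi)^{-ns}\,\Gamma_n(s+k-\kappa)\,\xi(2s)\prod_{1\leq j\leq n/2}\xi(4s-2j)\;R(s)
\]
continues meromorphically, has finite order in vertical strips, and satisfies $\Lambda(s)=\Lambda(\kappa-s)$. Its poles lie in $\frac14\ZZ\cap[0,\kappa]$, and the pole at $\kappa$ is at most simple.
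\end{lem}

It follows that
\begin{equation}\label{def L}
L(s)=\zeta(2s)\prod_{1\leq j\leq n/2}\zeta(4s-2j)\;R(s)
\end{equation}
grows at most polynomially in vertical strips. For $\Re s\geq\kappa/2$ the arguments of the zeta functions have real part at least $1$, so these factors and their reciprocals are $O(|s|^{\eps})$ when $|\Im s|\geq1/2$. The Phragm\'en--Lindel\"of principle applied to $L(s)$ gives \eqref{convexity}.

Let $\mathcal B$ be an orthonormal basis of $L^2((K\cap\mathbf P)\backslash K)$ consisting of $K$-finite functions. For $\phi\in\mathcal B$ and $h\in K$ put $\phi_s(\bn(X)\bm(A)h)=|\det A|^{2s}\phi(h)$, and let
\[
E(g,s,\phi)=\sum_{\gamma\in(\Gamma\cap\mathbf P)\backslash\Gamma}\phi_s(\gamma g),\qquad \Re s>\kappa.
\]
The next lemma is Bessel's inequality for the part of $L^2(\Gamma\backslash G)$ induced from the trivial representation of the Levi subgroup of $\mathbf P$.

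\begin{lem}[Langlands; see {\cite[IV.1, VI.2]{MW}}]\label{Bessel}
The series $E(g,s,\phi)$ continues meromorphically in $s$ and has no poles on $\Re s=\kappa/2$. Away from its poles it has moderate growth in $g$, locally uniformly in $s$. For every rapidly decreasing $\Phi$ on $\Gamma\backslash G$,
\[
\int_{\RR}\sum_{\phi\in\mathcal B}\Big|\int_{\Gamma\backslash G}\Phi(g)E\Big(g,\frac\kappa2+i\tau,\phi\Big)\dd g\Big|^2\dd\tau\ll_n\|\Phi\|_2^2.
\]
\end{lem}

Next we discuss boundary values. On the Siegel upper half-space put $\|Z\|=1+|Z|+|(\Im Z)^{-1}|$. For $h$ in a compact subset of $G$, the quantities $\|hZ\|$ and $|j(h,Z)|^{\pm1}$ are bounded by a constant times a fixed power of $\|Z\|$. Let $\partial$ denote differentiation in the direction of the identity matrix.

\begin{lem}\label{boundary}
Let $\mathcal F$ be holomorphic with $\mathcal F(Z)\ll\|Z\|^B$, and let $f$ be a Schwartz function on $V$.

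(1) The limit $\langle\mathcal F,f\rangle=\lim_{y\to0^+}\int_V\mathcal F(X+iy)f(X)\dd X$ exists. For every integer $N>B$,
\begin{equation}\label{primitive}
\langle\mathcal F,f\rangle=\int_V\mathcal F_N(X)\,(1+i\partial)^Nf(X)\dd X,\qquad \mathcal F_N(Z)=\int_0^\infty\mathcal F(Z+iy)\frac{y^{N-1}e^{-y}}{(N-1)!}\dd y.
\end{equation}

(2) Suppose that $f$ has compact support, that $h\in G$, and that $j(h,X)>0$ on the support of $f$. Then $\langle\mathcal F|h,f\rangle=\langle\mathcal F,f^h\rangle$, where
\[
f^h(X)=j(h^{-1},X)^{k-n-1}f(h^{-1}X).
\]
\end{lem}

\begin{proof}
The function $\mathcal F_N$ extends continuously to $\Im Z\geq0$ and satisfies $(1-i\partial)^N\mathcal F_N=\mathcal F$. Integration by parts gives (1).

For (2), put $\mathcal F^{\delta}=\mathcal F(\cdot+i\delta)$ for $\delta\geq0$. When $\delta>0$, the identity for $\mathcal F^\delta$ is a change of variables. Its right side is continuous at $\delta=0$ by (1). By the chain rule, $\mathcal F^\delta|h$ is obtained from $\mathcal F_N(hZ+i\delta)$ by a differential operator whose coefficients are independent of $\delta$ and holomorphic near the support of $f$. Moving this operator onto $f$ shows that the left side is also continuous at $\delta=0$.
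\end{proof}

For a cusp form $F$ we define
\[
\varphi_{F,f}(g)=\langle F|g,f\rangle,\qquad g\in\Gamma\backslash G.
\]
We have $(F|g)(Z)\ll(\det\Im Z)^{-k/2}$ uniformly in $g$. Hence, for $N>nk/2$,
\begin{equation}\label{bounded}
(F|g)_N(X)\ll1\qquad\text{uniformly in } g\in G,\ X\in V.
\end{equation}
The function $g\mapsto(F|g)(i)$ is rapidly decreasing, and $(F|g)(X+iy)=y^{-nk/2}(F|g\bn(X)\bm(\sqrt y))(i)$. Since $N$ may be taken arbitrarily large in \eqref{primitive}, the function $\varphi_{F,f}$ is rapidly decreasing as well.

The last two lemmas of this section will be applied to the correlation integrals.

\begin{lem}\label{oscillatory}
Let $\mathcal U$ be an open subset of a fixed ball in $\RR^d$. Let $a$ be smooth with $\partial^\alpha a\ll1$, and suppose that its support has distance $\gg1$ from the complement of $\mathcal U$. Let $M\geq1$, and let
\[
\Theta(z)=\sum_{j=1}^d\lambda_jz_j^2+r(z)
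\]
be real on $\mathcal U$, with $\partial^\alpha r\ll M$ for $|\alpha|\geq1$. Put $I=\int a(z)e(\Theta(z))\dd z$. Uniformly in the real numbers $\lambda_j$:

(1) $I\ll M^d\prod_j(1+|\lambda_j|)^{-1/2}$;

(2) if $|\nabla\Theta|\gg M$ on $\mathcal U$, then $I\ll_B M^{-B}$ for every $B$.
\end{lem}

\begin{proof}
On a bounded interval, $e(\lambda z^2)$ has a primitive that is $O((1+|\lambda|)^{-1/2})$. Integrating by parts once in each variable gives (1).

For (2) we may assume that $M$ is large. Call the variable $z_j$ fast if $|\lambda_j|>M^{4/3}$, and slow otherwise. Put $\delta=M^{-1/6}$. A smooth partition of unity at scale $\delta$ in the fast variables splits $I$ into at most $d$ pieces on each of which some fixed fast variable has $|z_j|\geq\delta$, and one piece on which all fast variables have $|z_j|\leq2\delta$.

On a piece of the first kind, $|\partial_j\Theta|\gg|\lambda_j|\delta$ and $\partial_j^m\Theta\ll|\lambda_j|$ for $m\geq2$. Each integration by parts in $z_j$ therefore saves a factor $|\lambda_j|\delta^2\geq M$.

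Now let $z$ lie in the support of the last piece, and keep its slow coordinates fixed. By the contraction principle, the equations $2\lambda_jz_j^*=-\partial_jr(z^*)$ for the fast coordinates have a solution with $z_j^*\ll M^{-1/3}$. The point $z^*$ is within $O(\delta)$ of $z$, so it lies in $\mathcal U$. The fast derivatives of $\Theta$ vanish at $z^*$, so the gradient in the slow variables is $\gg M$ there. (In particular, this piece is empty if there are no slow variables.) Passing from $z^*$ to $z$ changes the slow gradient by $O(M\delta)$, so it remains $\gg M$. In the slow variables the higher derivatives of $\Theta$ are $O(M^{4/3})$, and those of the amplitude are bounded. Each integration by parts along the slow gradient thus saves $M^{2/3}$.
\end{proof}

For $\Delta\geq2$ and $\Sigma\in V$ with eigenvalues $\sigma_1,\dots,\sigma_n$, put
\begin{equation}\label{def Pi}
\Pi(\Sigma)=\prod_{i\leq j}\big(1+\Delta|\sigma_i+\sigma_j|\big)^{-1}.
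\end{equation}

\begin{lem}\label{Pfaffian}
We have $\int_{|\Sigma|\leq1}\Pi(\Sigma)\dd\Sigma\ll\Delta^{-d}(\log\Delta)^n$.
\end{lem}

\begin{proof}
Put $z_j=\sigma_j+\sqrt{-1}/\Delta$, so that $1+\Delta|\sigma_i+\sigma_j|\asymp\Delta|z_i+z_j|$. By Weyl's integration formula the integral is
\[
\ll\Delta^{-d}\int_{[-1,1]^n}\prod_j\frac1{|z_j|}\prod_{i<j}\Big|\frac{z_i-z_j}{z_i+z_j}\Big|\dd\sigma.
\]
For even $n$, Schur's identity \cite[III.8]{Macdonald} states that
\[
\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}=\mathrm{Pf}\Big(\frac{z_i-z_j}{z_i+z_j}\Big).
\]
For odd $n$ we apply it after adjoining $z_{n+1}=0$. When the Pfaffian is expanded, each term factors into integrals of the two kinds
\[
\int\frac{\mathrm{d}\sigma_1}{|z_1|}\ll\log\Delta,\qquad
\iint\frac{|z_1-z_2|}{|z_1z_2(z_1+z_2)|}\dd\sigma_1\mathrm{d}\sigma_2\leq\iint\Big(\frac1{|z_1|}+\frac1{|z_2|}\Big)\frac{\mathrm{d}\sigma_1\mathrm{d}\sigma_2}{|z_1+z_2|}\ll(\log\Delta)^2.\qedhere
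\]
\end{proof}

\section{Reducing $R(s)$ to $\mathcal L$ and $\mathcal N$}\label{Reducing}

Interchanging $F_1$ and $F_2$ replaces $R(s)$ by $\overline{R(\bar s)}$, so we may assume that $t$ is positive and large. Fix a small constant $\eta>0$, depending only on $n$ and $k$. Fix also a smooth function $b\geq0$ on $V$, supported in $|x|\leq1$ and equal to $1$ for $|x|\leq1/2$. Let $\rho$ be a parameter with
\begin{equation}\label{range}
t^{-2/5}\leq\rho\leq\eta\,t^{-1/3}.
\end{equation}
We set
\[
f(X)=\exp(-it\tr X)\,b(X/\rho),\qquad g_1=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad g_2=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix},
\]
and
\[
\Phi(g)=\varphi_{F_1,f}(gg_1)\overline{\varphi_{F_2,f}(gg_2)}.
\]

For $T$ in the closure of $\Omega$, write $e_T(Z)=e(\tr TZ)$ and
\[
W_\nu(T,h)=\langle e_T|hg_\nu,f\rangle\qquad(h\in G,\ \nu=1,2).
\]
We have $|e_T(Z)|\leq\exp(-2\pi|T|/\|Z\|)$. Taking $N$ large in \eqref{primitive}, we see that $W_\nu$ and all its derivatives in $T$ are continuous in $(T,h)$, and are $O_B((1+|T|)^{-B})$ locally uniformly in $h$. The same estimate allows us to pair the Fourier series of $F_\nu$ with $f$ term by term. This gives
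\begin{equation}\label{expansion}
\varphi_{F_\nu,f}\big(\bn(X)\bm(A)hg_\nu\big)=(\det A)^k\sum_Ta_\nu(T)\,e(\tr TX)\,W_\nu(T[A],h).
\end{equation}

For large $\Re s$ define
\begin{equation}\label{def ell}
\ell_s(h)=\int_\Omega W_1(T,h)\overline{W_2(T,h)}\,(\det T)^{s+k-2\kappa}\dd T.
\end{equation}
By Cayley's identity \cite[Ch.~VII]{FK}, there is a differential operator with constant coefficients that takes $(\det T)^{z+1}$ to $\prod_{j=0}^{n-1}(z+1+j/2)\,(\det T)^z$. Repeated integration by parts therefore continues $\ell_s(h)$ meromorphically in $s$, continuously in $h$ and with real poles only. A change of variables gives
\begin{equation}\label{covariance}
\ell_s(\bn(X)\bm(A)h)=|\det A|^{2(\kappa-s)}\ell_s(h).
\end{equation}

We now unfold the Eisenstein series for large $\Re s$. In the coordinates $g=\bn(X)\bm(A)h$ with $h\in K$, Haar measure is $|\det A|^{-2\kappa}\dd X\,\mathrm{d}^\times\!A\dd h$. By \eqref{expansion}, the integral of $\Phi$ over $X$ modulo integral matrices is
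\[
|\det A|^{2k}\sum_Ta_1(T)\overline{a_2(T)}\,W_1(T[A],h)\overline{W_2(T[A],h)}.
\]
We group the $T$ into classes, unfold the integral over $A\in\mathrm{GL}(n,\ZZ)\backslash\mathrm{GL}(n,\RR)$, and take $T[A]$ as the new variable. For a constant $c>0$ we obtain
\[
\int_{\Gamma\backslash G}\Phi(g)E(g,s,\phi)\dd g=c\,R(s)\int_K\ell_s(h)\phi(h)\dd h.
\]
By continuation this holds for $s=\kappa/2+i\tau$ with $\tau\neq0$. For such $s$, \eqref{covariance} and Parseval's identity give
\[
\sum_{\phi\in\mathcal B}\Big|\int_K\ell_s\phi\Big|^2=\int_K|\ell_s(h)|^2\dd h=c'\mathcal L(\tau),\qquad\text{where}\quad\mathcal L(\tau)=\int_V\big|\ell_{\kappa/2+i\tau}(\bar\bn(Y))\big|^2\dd Y
\]
and $c'>0$. Lemma \ref{Bessel} now bounds $\int|R|^2\mathcal L\dd\tau$ by $\|\Phi\|_2^2$, and $\|\Phi\|_2^2\leq\|\varphi_{F_1,f}\|_4^2\,\|\varphi_{F_2,f}\|_4^2$.

It remains to normalize the $L^4$-norms. Put
\[
\mu=\frac t{2\pi},\qquad\Delta=\mu\rho,\qquad f_\Delta(X)=\Delta^{-d/2}e(-\tr X)\,b(X/\Delta).
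\]
By Lemma \ref{boundary}(2), $\varphi_{F,f}(g)=\mu^{nk/2-d}\Delta^{d/2}\varphi_{F,f_\Delta}(g\,\bm(\mu^{-1/2}))$. We arrive at the following inequality.

\begin{lem}\label{reduction}
With $\mathcal N=\max_{\nu}\|\varphi_{F_\nu,f_\Delta}\|_4^4$, we have
\[
\int_\RR\Big|R\Big(\frac\kappa2+i\tau\Big)\Big|^2\mathcal L(\tau)\dd\tau\ll t^{2nk-2d}\rho^{2d}\,\mathcal N.
\]
\end{lem}

\section{Treatment of $\mathcal L$}

Here we bound $\mathcal L(\tau)$ from below. Let $|\tau-t|\leq t^{1/3}$, and let $h=\bar\bn(Y)$ with $|Y|\leq\rho/8$. For $X_1,X_2$ in the support of $f$ put $j_\nu=j(hg_\nu,X_\nu)$. Writing $B=(1-Y)^{-1}(1+Y)$, we have
\[
j_1=2^{-n/2}\det(1-Y)\det(1+BX_1),\qquad j_2=2^{-n/2}\det(1+Y)\det(1-B^{-1}X_2).
\]
Both are positive, so $W_\nu$ is given by the ordinary integral
\[
W_\nu(T,h)=\int_Ve\big(\tr(T\cdot hg_\nu X_\nu)\big)\,j_\nu^{-k}f(X_\nu)\dd X_\nu.
\]
The matrix $\Xi=hg_2X_2-hg_1X_1$ is close to $2$, hence positive definite. The symplectic pairing of the frames $hg_\nu\binom{X_\nu}{1}$ does not depend on $h$, and computing it at $h=1$ gives
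\[
j_1j_2\det\Xi=\det(1+X_1X_2).
\]

Put $z=s+k-\kappa$. For large $\Re z$ and $\delta>0$, Siegel's integral \cite[Ch.~VII]{FK} reads
\[
\int_\Omega e^{-2\pi\tr T(\delta+i\Xi)}(\det T)^{z-\kappa}\dd T=(2\pi)^{-nz}\,\Gamma_n(z)\det(\delta+i\Xi)^{-z}.
\]
We insert $e^{-2\pi\delta\tr T}$ in \eqref{def ell}, apply this formula, and let $\delta\to0$. The result is
\begin{equation}\label{kernel}
\ell_s(h)=\frac{\Gamma_n(z)e^{-\pi inz/2}}{(2\pi)^{nz}}\iint f(X_1)\overline{f(X_2)}\,(j_1j_2)^{s-\kappa}\det(1+X_1X_2)^{-z}\dd X_1\mathrm{d}X_2.
\end{equation}
By continuation this holds at $s=\kappa/2+i\tau$. There, by Stirling's formula, the factor before the integral has modulus $\asymp t^{n\Re z-d/2}=t^{nk-d}$.

The kernel in \eqref{kernel} oscillates as $\exp(i\tau\psi)$, where $\psi=\log(j_1j_2)-\log\det(1+X_1X_2)$. Since $B^{\pm1}=1\pm2Y+O(|Y|^2)$, Taylor expansion gives
\[
\psi=\psi_0(Y)+\tr(X_1-X_2)-\tfrac12\tr(X_1+X_2-2Y)^2+\psi_3(X_1,X_2,Y).
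\]
Here $\psi_0$ is real, and $\psi_3$ is a fixed analytic function vanishing to third order at the origin. The linear term cancels the oscillation of $f(X_1)\overline{f(X_2)}$, up to the factor $\exp(i(\tau-t)\tr(X_1-X_2))$.

Substitute $X_\nu=\rho x_\nu$ and $Y=\rho y$. By \eqref{range}, $|\tau-t|\rho\leq\eta$ and $\tau\rho^3\ll\eta^3$. Up to a factor of modulus $\asymp1$, the integral in \eqref{kernel} is therefore
\[
\rho^{2d}\iint b(x_1)b(x_2)\,\alpha(x_1,x_2)\exp\Big(-\frac{i\tau\rho^2}{2}\tr(x_1+x_2-2y)^2\Big)\dd x_1\mathrm{d}x_2,
\]
where $\alpha=1+O(\eta)$ has bounded derivatives. We have $\tau\rho^2\gg t^{1/5}$. Stationary phase in $x_2$ shows that this expression is a nonzero constant times
\[
\rho^{2d}(\tau\rho^2)^{-d/2}\Big(\int b(x)\,b(2y-x)\,\alpha(x,2y-x)\dd x+O(t^{-1/5})\Big).
\]
For small $\eta$ we have $\Re\alpha\geq1/2$. Also $b\geq0$, and $b(x)b(2y-x)=1$ for $|x|\leq1/4$. The last integral thus has real part $\gg1$, and
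\[
|\ell_{\kappa/2+i\tau}(\bar\bn(Y))|\gg t^{nk-3d/2}\rho^d\qquad(|Y|\leq\rho/8).
\]
Squaring and integrating over these $Y$ proves the following.

\begin{prop}\label{final bound for L}
If \eqref{range} holds and $|\tau-t|\leq t^{1/3}$, then $\mathcal L(\tau)\gg t^{2nk-3d}\rho^{3d}$.
\end{prop}

\section{Treatment of $\mathcal N$}

Let $F$ be the form among $F_1,F_2$ for which $\mathcal N=\|\varphi_{F,f_\Delta}\|_4^4$. For a Schwartz function $u$ on $V\times V$ with Fourier transform $U(T_1,T_2)$, define
\[
Q(U)=\int_{\Gamma\backslash G}\big|\big\langle(F|g)\otimes(F|g),\,u\big\rangle\big|^2\dd g.
\]
We write $Q(U,U')$ for the associated Hermitian form. Then $\mathcal N=Q(\widehat f_\Delta\otimes\widehat f_\Delta)$. By \eqref{primitive} and \eqref{bounded}, for a fixed $N$,
\begin{equation}\label{Sobolev}
Q(U)^{1/2}\ll\sum_{|\alpha|\leq2N}\|\partial^\alpha u\|_{1}.
\end{equation}
The measure on $\Gamma\backslash G$ is invariant under $\bn(X)$ and $\bm(A)$. By Lemma \ref{boundary}(2) and continuity, for $X\in V$ and $\det A>0$ we have
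\begin{equation}\label{invariance}
Q\big(e(\tr(T_1+T_2)X)\,U\big)=Q(U),\qquad Q\big(U(T_1[A],T_2[A])\big)=(\det A)^{-4k}Q(U).
\end{equation}

For $T\in\Omega$, let $A_T$ be the upper triangular matrix with positive diagonal such that $T={}^t\!A_TA_T$. Let $\mathcal D=\{S\in V:0<S<1\}$. We use the coordinates $(T,S)\in\Omega\times\mathcal D$ on $\Omega\times\Omega$ given by
\[
T_1=S[A_T],\qquad T_2=(1-S)[A_T],
\]
so that $T=T_1+T_2$. For $\phi\in C_c^\infty(\mathcal D)$ and $H\in V$, write $\phi_H(S)=\phi(S)e(\tr HS)$.

\begin{lem}\label{disintegration}
There is a continuous positive semidefinite Hermitian form $q$ on $C_c^\infty(\mathcal D)$ such that
\begin{equation}\label{Q and q}
Q(U)=\int_\Omega q\big(U(T,\cdot)\big)(\det T)^{2k-\kappa}\dd T\qquad\text{for all } U\in C_c^\infty(\Omega\times\mathcal D).
\end{equation}
For each fixed $\phi$ and all $M\geq1$,
\begin{equation}\label{trace}
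\int_{|H|\leq M}q(\phi_H)\dd H\ll M^d.
\end{equation}
\end{lem}

\begin{proof}
Fix $\phi,\phi'\in C_c^\infty(\mathcal D)$, and put $\mathcal Q(\beta,\beta')=Q(\beta\otimes\phi,\beta'\otimes\phi')$ for $\beta,\beta'\in C_c^\infty(\Omega)$. Writing $\gamma\in C_c^\infty(\Omega)$ as a Fourier integral and using the first identity in \eqref{invariance}, we get $\mathcal Q(\gamma\beta,\beta')=\mathcal Q(\beta,\bar\gamma\beta')$. Hence $\mathcal Q(\beta,\beta')=\mathfrak D(\beta\overline{\beta'})$ for a distribution $\mathfrak D$ on $\Omega$. Explicitly, $\mathfrak D(\gamma)=\mathcal Q(\gamma,\beta_0)$ for any $\beta_0$ equal to $1$ on the support of $\gamma$.

The upper triangular matrices $A$ with positive diagonal act by $(T,S)\mapsto(T[A],S)$, and they act simply transitively on $\Omega$. By the second identity in \eqref{invariance}, the distribution $(\det T)^{-2k}\mathfrak D$ is invariant under them. It is therefore a constant multiple of the invariant measure $(\det T)^{-\kappa}\dd T$, and we call the constant $q(\phi,\phi')$. Positivity and continuity of $q$ follow from those of $Q$. This proves \eqref{Q and q} for finite sums of products, and hence in general by density.

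Now fix $U=\beta\otimes\phi$ with $\beta\neq0$. Multiplying $U$ by $e(\tr HT_1)$ translates $u$, which leaves the right side of \eqref{Sobolev} unchanged. Since $\tr HT_1=\tr(H[{}^t\!A_T]S)$, formula \eqref{Q and q} gives
\[
\int_\Omega|\beta(T)|^2\,q\big(\phi_{H[{}^t\!A_T]}\big)(\det T)^{2k-\kappa}\dd T\ll1
\]
uniformly in $H$. We integrate over $|H|\leq CM$ for a large constant $C$ and take $H[{}^t\!A_T]$ as the new variable. This proves \eqref{trace}.
\end{proof}

We next introduce the auxiliary average. Let $\mathcal Y=\{y\in V:\eta\leq y\leq2\eta\}$, and let $\EE$ denote the mean over one or two independent variables $y,y'\in\mathcal Y$. Let $f_y$ be the transform of $f_\Delta$ by $\bar\bn(-y/\Delta)$, as in Lemma \ref{boundary}(2). Explicitly,
\[
f_y(\Delta x)=\Delta^{-d/2}\,b_y(x)\,e(-\Delta\theta_y(x)),\qquad\theta_y(x)=\tr\big(x(1+yx)^{-1}\big),
\]
where $b_y(x)=\det(1+yx)^{k-n-1}b(x(1+yx)^{-1})$. The function $b_y$ is supported in $|x|\leq2$ and has bounded derivatives. Since $\varphi_{F,f_y}$ is a right translate of $\varphi_{F,f_\Delta}$,
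\begin{equation}\label{average}
\mathcal N=\EE\,Q(\widehat f_y\otimes\widehat f_y).
\end{equation}

For $|x|,|w|\leq20$ we have
\[
(x+w)(1+y(x+w))^{-1}-x(1+yx)^{-1}=(1+xy)^{-1}w\,(1+y(x+w))^{-1}.
\]
Taking traces gives the exact expansion
\begin{equation}\label{exact}
\theta_y(x+w)=\theta_y(x)+\tr\big(Pw(1+Cw)^{-1}\big),
\end{equation}
where
\begin{equation}\label{P and C}
C=C(x,y)=(y^{-1}+x)^{-1},\qquad P=P(x,y)=(1+yx)^{-1}(1+xy)^{-1}=Cy^{-2}C.
\end{equation}
Here $P=1+O(\eta)$ and $\eta/2\leq C\leq3\eta$. In particular $\nabla\theta_y=P$, and the Hessian of $\theta_y$ is uniformly negative definite.

Fix a smooth function $\chi$ that equals $1$ on $|T-1|\leq1/4$ and is supported in $|T-1|\leq1/2$. We have
\[
\widehat f_y(T)=\Delta^{d/2}\int_Vb_y(x)\,e\big(\Delta(\tr Tx-\theta_y(x))\big)\dd x.
\]
Since $\nabla\theta_y=1+O(\eta)$, integration by parts shows that $(1-\chi)\widehat f_y$ is negligible in every Schwartz seminorm. By \eqref{Sobolev}, we may replace $\widehat f_y\otimes\widehat f_y$ in \eqref{average} by
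\[
U_y=\chi\widehat f_y\otimes\chi\widehat f_y
\]
with a negligible error. The functions $U_y$ are supported in a fixed compact subset of $\Omega\times\mathcal D$, and $\partial^\alpha U_y\ll\Delta^{d+|\alpha|}$.

Choose $\phi\in C_c^\infty(\mathcal D)$ equal to $1$ on the projection of this compact set. For fixed $T$, Fourier inversion in $S$ gives
\[
U_y(T,\cdot)=\int_Vc_y(H)\,\phi_H\dd H.
\]
The range $|H|>\Delta^{1+\eps}$ contributes negligibly to $q(U_y(T,\cdot))$, because $q(\phi_H)$ grows at most polynomially in $H$. Thus, up to a negligible error,
\[
\EE\,q\big(U_y(T,\cdot)\big)=\iint_{|H|,|H'|\leq\Delta^{1+\eps}}q(\phi_H,\phi_{H'})\;\EE\big[c_y(H)\overline{c_y(H')}\big]\dd H\,\mathrm{d}H'.
\]
We apply the Cauchy--Schwarz inequality in $(H,H')$. The factor containing $q$ is $O(\Delta^{d+\eps})$, by \eqref{trace} and the inequality $|q(\phi_H,\phi_{H'})|^2\leq q(\phi_H)q(\phi_{H'})$. In the other factor we extend the integration to $V\times V$, open the square, and use Plancherel's theorem. This gives
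\begin{equation}\label{after Cauchy}
\EE\,q\big(U_y(T,\cdot)\big)\ll\Delta^{d+\eps}\Big(\EE\Big|\int_{\mathcal D}U_y(T,S)\overline{U_{y'}(T,S)}\dd S\Big|^2\Big)^{1/2}+1.
\end{equation}
The cusp form no longer appears on the right.

Up to a negligible error, the inner integral in \eqref{after Cauchy} is $(\det T)^{-\kappa}(p*p)(T)$, where $p=\widehat f_y\overline{\widehat f_{y'}}$. The function $p$ is the Fourier transform of $X\mapsto\int f_y(X'+X)\overline{f_{y'}(X')}\dd X'$. The value of this last function at $X=\Delta v$ is
\[
I(v,y,y')=\int_Vb_y(x+v)\,b_{y'}(x)\,e(-\Delta\Psi(x))\dd x,\qquad\Psi(x)=\theta_y(x+v)-\theta_{y'}(x),
\]
which vanishes unless $|v|\leq4$. By Plancherel's theorem, $\|p*p\|_2^2\asymp\Delta^d\int|I|^4\dd v$. We integrate \eqref{after Cauchy} over the bounded range of $T$, and use \eqref{Q and q} and the Cauchy--Schwarz inequality in $T$. We obtain
\begin{equation}\label{N and J}
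\mathcal N\ll\Delta^{3d/2+\eps}\,\mathfrak J^{1/2}+1,\qquad\text{where}\quad\mathfrak J=\EE\int_{|v|\leq4}|I(v,y,y')|^4\dd v.
\end{equation}

\begin{lem}\label{bound of J}
We have $\mathfrak J\ll\Delta^{-2d+\eps}$.
\end{lem}

\begin{proof}
Fix $v,y,y'$. For $|x|\leq4$, let $(P,C)$ be the matrices \eqref{P and C} attached to $(x+v,y)$, and let $(P',C')$ be those attached to $(x,y')$. Then $\nabla\Psi(x)=P-P'$. Put
\[
\Sigma(x)=P^{-1/2}(C-C')P^{-1/2},
\]
and note that $|\Sigma(x)|\leq1$.

\emph{A normal form for the phase.} Fix $x_0$ with $|x_0|\leq4$, and evaluate $P,C,P',C'$ there. Put $C_0=(C+C')/2$ and $D=(C-C')/2$. For $|w|\leq9$ define the symmetric matrices
\[
w_1=w(1+C_0w)^{-1},\qquad w_2=w_1\big(1-(Dw_1)^2\big)^{-1/2},
\]
the second by the binomial series. The group law for $\bar\bn$ gives
\[
w(1+Cw)^{-1}-w(1+C'w)^{-1}=w_1(1+Dw_1)^{-1}-w_1(1-Dw_1)^{-1}=-2w_2Dw_2.
\]
With $w_3=P^{1/2}w_2P^{1/2}$, the expansion \eqref{exact} becomes
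\[
\Psi(x_0+w)=\Psi(x_0)-\tr\big(w_3\Sigma(x_0)w_3\big)+\tr\big((P-P')\,w(1+C'w)^{-1}\big).
\]
The map $w\mapsto w_3$ is within $O(\eta)$ of the identity in the $C^1$ norm and has bounded derivatives of all orders. It is therefore a diffeomorphism onto its image, and its inverse has bounded derivatives.

If $\sigma_1,\dots,\sigma_n$ are the eigenvalues of $\Sigma(x_0)$, then the quadratic form $\tr(w_3\Sigma(x_0)w_3)$ has eigenvalues $(\sigma_i+\sigma_j)/2$, $i\leq j$, relative to the trace form. In suitable orthonormal coordinates $z$ for $w_3$ we thus have
\begin{equation}\label{normal form}
-\Delta\Psi=\sum_{j=1}^d\lambda_jz_j^2+r(z),\qquad\prod_j(1+|\lambda_j|)^{-1}\asymp\Pi(\Sigma(x_0)),\qquad\partial^\alpha r\ll\Delta|\nabla\Psi(x_0)|\quad(|\alpha|\geq1),
\end{equation}
with $\Pi$ as in \eqref{def Pi}.

\emph{A pointwise bound.} Let $M$ be the minimum of $\Delta|\nabla\Psi|$ on $|x|\leq3$, attained at $x_0$. If $M>\Delta^\eps$, we apply Lemma \ref{oscillatory}(2) to \eqref{normal form}, taking for $\mathcal U$ the image of $|x|<3$. It shows that $I$ is negligible.

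Suppose that $M\leq\Delta^\eps$, and put
\[
\mathcal S=\{x:|x|\leq4,\ |\nabla\Psi(x)|\leq\Delta^{-1+2\eps}\}.
\]
By \eqref{normal form}, for a small constant $c>0$ the box $|z_j|\leq c(1+|\lambda_j|)^{-1}$ about $x_0$ lies in $\mathcal S$. Hence $\Pi(\Sigma(x_0))\ll\vol\mathcal S$. On the other hand, we may take any $x\in\mathcal S$ as the base point in \eqref{normal form}, and then Lemma \ref{oscillatory}(1) gives $|I|^2\ll\Delta^{4d\eps}\,\Pi(\Sigma(x))$. We use this bound once at $x_0$ and once on average over $\mathcal S$. After renaming $\eps$, in both cases
\[
|I(v,y,y')|^4\ll\Delta^{\eps}\int_{|x|\leq4}1_{|P-P'|\leq\Delta^{-1+\eps}}\;\Pi(\Sigma(x))\dd x+\Delta^{-2d}.
\]

\emph{Integration over the parameters.} The map $(x,y)\mapsto(P,C)$ of \eqref{P and C} has the smooth inverse
\[
y=(C^{-1}PC^{-1})^{-1/2},\qquad x=C^{-1}-y^{-1}.
\]
Its Jacobian is therefore $\asymp1$ on the compact set $|x|\leq8$, $y\in\mathcal Y$. We integrate the pointwise bound over $v,y,y'$, and change variables from $(x+v,y)$ and $(x,y')$ to $(P,C)$ and $(P',C')$. The integral over $P'$ contributes $O(\Delta^{-d+\eps})$. For fixed $P$ and $C$ we then replace $C'$ by $\Sigma$. Hence
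\[
\mathfrak J\ll\Delta^{-d+\eps}\int_{|\Sigma|\leq1}\Pi(\Sigma)\dd\Sigma+\Delta^{-2d},
\]
and Lemma \ref{Pfaffian} completes the proof.
\end{proof}

Inserting Lemma \ref{bound of J} into \eqref{N and J} gives the $L^4$-bound.

\begin{prop}\label{final bound for N}
For every $\eps>0$ we have $\mathcal N\ll\Delta^{d/2+\eps}$.
\end{prop}

\begin{rem}
The bound $\mathcal N\ll\Delta^\eps$ would give the Weyl-type exponent $2d/3$ in \eqref{pointwise}. We do not know whether it holds for $n\geq2$.
\end{rem}

\section{The choice of the parameter $\rho$}

Recall that $\Delta=t\rho/2\pi$. Lemma \ref{reduction} and Propositions \ref{final bound for L} and \ref{final bound for N} give
\[
\int_{|\tau-t|\leq t^{1/3}}\Big|R\Big(\frac\kappa2+i\tau\Big)\Big|^2\dd\tau\ll\frac{t^{2nk-2d}\rho^{2d}}{t^{2nk-3d}\rho^{3d}}\,(t\rho)^{d/2+\eps}\ll t^{3d/2+\eps}\rho^{-d/2}.
\]
We take the largest value that \eqref{range} permits, $\rho=\eta\,t^{-1/3}$. The right side becomes $O(t^{5d/3+\eps})$. This proves \eqref{short moment}, for both signs of $t$.

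To deduce \eqref{pointwise}, we use the function $L(s)$ of \eqref{def L}, which also satisfies \eqref{short moment}. Let
\[
s=\frac\kappa2+\frac1{\log t}+i\tau,\qquad \frac t2\leq|\tau|\leq2t.
\]
We integrate $L(w)e^{(w-s)^2}/(w-s)$ around the rectangle $\kappa/2\leq\Re w\leq\kappa+1$, $|\Im w-\tau|\leq(\log t)^2$. The horizontal sides are negligible, and the right side contributes $O(1)$. On the left side we use \eqref{short moment} and the Cauchy--Schwarz inequality. Thus $L(s)\ll t^{5d/6+\eps}$.

By Lemma \ref{FE} and Stirling's formula, $|L(\kappa-s)|\asymp|L(s)|$. The same bound therefore holds on the line $\Re s=\kappa/2-1/\log t$. We apply the maximum principle to $L(w)e^{(w-\kappa/2-it)^2}$ between these two lines, with $t/2\leq\Im w\leq2t$, and obtain $L(\kappa/2+it)\ll t^{5d/6+\eps}$. Dividing by the zeta factors completes the proof of Theorem \ref{Main theorem}.

\begin{proof}[Proof of Corollary \ref{corollary}]
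Let $F_1=F_2=F$. Covering a dyadic interval by intervals of length $t^{1/3}$, we deduce from \eqref{short moment} that
\begin{equation}\label{first moment}
\int_{t\leq|\tau|\leq2t}\Big|R\Big(\frac\kappa2+i\tau\Big)\Big|\frac{\mathrm{d}\tau}{|\tau|}\ll t^{5d/6-1/6+\eps}.
\end{equation}
Let $H\geq2$. Let $\omega$ be a smooth majorant or minorant of the characteristic function of $(1,2]$, differing from it only within $1/H$ of the endpoints, with $\omega^{(j)}\ll H^j$. Its Mellin transform satisfies
\[
\widetilde\omega(k)=\frac{2^k-1}{k}+O\Big(\frac1H\Big),\qquad\widetilde\omega(w)\ll_B\frac{1}{1+|w|}\Big(1+\frac{|w|}H\Big)^{-B}
\]
in vertical strips. By Mellin inversion,
\[
\sum_{\{T\}}\frac{|a(T)|^2}{\epsilon(T)}\,\omega\Big(\frac{\det T}{X}\Big)=\frac1{2\pi i}\int_{(\kappa+1)}R(s)\,\widetilde\omega(s+k-\kappa)\,X^{s+k-\kappa}\dd s.
\]
We move the contour to $\Re s=\kappa/2$, with a small detour to the right of the real point. Put $c_F=k^{-1}\operatorname{Res}_{s=\kappa}R(s)$. By Lemma \ref{FE}, all other poles that we cross have $s\leq\kappa-1/4$. Using \eqref{first moment} and the positivity of the coefficients, we obtain
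\[
\sum_{\{T\},\ X<\det T\leq2X}\frac{|a(T)|^2}{\epsilon(T)}=c_F(2^k-1)X^k+O\Big(\frac{X^k}{H}+X^{k-1/4+\eps}+X^{k-\kappa/2+\eps}H^{5d/6-1/6+\eps}\Big).
\]
The first and third error terms balance when $H=X^\delta$, where
\[
\delta=\frac{3\kappa}{5(d+1)}=\frac{3(n+1)}{5(n^2+n+2)}.
\]
For $n\geq2$ we have $\delta\leq9/40<1/4$, so the second error term is smaller. Summing over dyadic intervals proves the corollary.
\end{proof}

\end{document}
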